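\documentclass[journal,onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\Rmax}{R_{\max}}
\newcommand{\Ent}{\mathrm H}
\newcommand{\cB}{\mathcal B}

\title{Sharp Gallager-Type Redundancy Bounds\\ for Binary Fano Coding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The binary Fano code cuts the sorted probabilities $p_1\ge\dots\ge p_n$
into two parts of nearly equal mass and then recurses. Szewczyk recently
bounded its redundancy $R$ by a piecewise function of $p_1$, which gives
$R<p_1+0.1302$. We prove that $R\le\sigma+c\,(p_1-p_n)$, where
$\sigma\approx0.0861$ is Gallager's constant and $c\approx1.12636$. Both
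constants are optimal. We also show that the best constant in $R<p_1+C$ is
$C=\frac53-\log_23+\frac\sigma3\approx0.1104$, so Gallager's bound for
Huffman codes fails for Fano codes. We improve Szewczyk's bound wherever
it was not known to be exact, and we determine the worst-case redundancy
for $\frac14\le p_1\le0.417$. The worst case is discontinuous in $p_1$,
contrary to a conjecture of Szewczyk. The proof is an induction in which
every block that is not nearly uniform keeps a reserve for the splits
above it.
\end{abstract}

\section{Introduction}

\subsection{Fano coding and its redundancy}

Fano's method \cite{Fano} builds a prefix code from the root down. It cuts
the list $p_1\ge\dots\ge p_n>0$ where the two parts are closest in mass,
and it treats each part in the same way. If the codeword lengths are
$\ell_i$, the redundancy is $R=\sum_ip_i(\ell_i+\log p_i)$. Logarithms are
binary throughout. We write $\Rmax(t)$ for the supremum of $R$ over all
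sources with $p_1=t$.

For Huffman codes, Gallager \cite{Gallager} proved
\begin{equation}\label{eq:gallager}
R\le p_1+\sigma,\qquad \sigma:=1-\log e+\log\log e\approx0.086071 .
\end{equation}
Johnsen \cite{Johnsen} and Capocelli and De~Santis \cite{CDS} refined this
bound, and Manstetten \cite{Manstetten} found the worst case for every
$p_1$.

Less is known about top-down splitting. Rissanen \cite{Rissanen} and Horibe
\cite{Horibe} studied weight-balanced trees, and Kraj\v{c}i, Liu,
Mike\v{s}, and Moser \cite{KLMM} proved $R\le1-p_n$ for Fano codes. The
closest work, and to our knowledge the best previous result, is that of
Szewczyk \cite{Sz}. It gives $R<U(p_1)$ for a function $U$ with seven
pieces $U_1,\dots,U_7$, and in particular
\begin{equation}\label{eq:old}
R<p_1+C_0,\qquad C_0:=4-\tfrac53\log5\approx0.130120 .
\end{equation}
For $p_1<\frac12$ it gives $R<(1+C_0)/2$. The bound $U$ is shown there to
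be exact on $[\frac12,1)$ and on about $[0.3196,\frac13)$. That paper asks
for the best constant in \eqref{eq:old}, for the other values of $\Rmax$,
and for its behavior at $0$. It also conjectures that $\Rmax$ is
continuous.

\subsection{Main result}

We prove the following.
\begin{itemize}
\item Every source has $R\le\sigma+c(p_1-p_n)$, with an explicit
$c\approx1.126360$. As $t\to0$ we have $\Rmax(t)\to\sigma$, and the slope
$c$ cannot be lowered (Theorem~\ref{thm:aff}).
\item Every source has $R<A(p_1)$ for a piecewise function $A\le U$, and
$A<U$ outside the two intervals where $U$ was known to be exact
(Theorem~\ref{thm:main}).
\item The best constant in $R<p_1+C$ is
$C=\frac53-\log3+\frac\sigma3$. The best constant bound for $p_1<\frac12$
is $(1+\sigma)/2$ (Corollary~\ref{cor:CK}).
\item The bound $A$ equals $\Rmax$ on $[\frac14,t^*]$, where
$t^*\approx0.4172$ (Theorem~\ref{thm:exact}). The function $\Rmax$ jumps
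at $\frac14$, $\frac13$ and $\frac12$.
\end{itemize}
We do not determine $\Rmax(t)$ on $(0,\frac14)$ or on $(t^*,\frac12)$.
There $A$ exceeds it by at most $0.68\,t$ and $0.23\,(1-2t)$,
respectively.

\subsection{Motivation}

Two effects make a Fano code redundant. A tiny symbol next to a large one
adds a bit to the codeword of the large symbol. A long run of equal
symbols can lose almost $\sigma$ bits per unit of mass. The split rule
allows both at once, because it may detach one tiny symbol from a long run
and pair it with a large neighbor. A sharp bound must account for the sum
of the two effects.

We take from \cite{Sz} the decomposition of $R$ over the nodes of the
tree, the description of the top two levels, and the idea of strengthening
the induction by a negative multiple of $p_n$. The device of splitting off
a tiny last symbol appears in \cite{Sz} and, for Huffman codes, in
\cite{MPK}. The new ingredient is an induction hypothesis that depends on
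the ratio of the mass of a block to its largest symbol.

\subsection{Organization}

Sections~\ref{sec:model} and~\ref{sec:splits} set up the notation and the
basic lemmas. Section~\ref{sec:main} states the theorems.
Section~\ref{sec:aff} contains the induction. Sections~\ref{sec:quarter}
and~\ref{sec:mid} treat $\frac14\le p_1<\frac12$, and
Section~\ref{sec:lower} constructs the extremal sources. The appendix
evaluates $c$.

\section{Model}\label{sec:model}

\subsection{Blocks and redundancy}

A \emph{block} $B$ is a list of weights $p_1\ge\dots\ge p_n>0$. We write
$M$ for its mass $\sum p_i$, $a$ for its first weight, and $b$ for its
last weight. A \emph{source} is a block with $M=1$ and $n\ge2$.

\begin{definition}
The Fano tree of a single weight is a leaf. A longer block is cut into a
prefix $B_L$ and a suffix $B_R$, of masses $M_L$ and $M_R$, so that
$|M_L-M_R|$ is least. Ties go to the shorter prefix, as in \cite{Sz}. The
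Fano trees of $B_L$ and $B_R$ are the subtrees of the root.
\end{definition}

Let $\ell_i$ be the depth of leaf $i$, and put
$R_B:=\sum_ip_i(\ell_i+\log(p_i/M))$. Scaling the weights scales $R_B$.
For a cut we write $u:=M_L-M_R$, $s$ for the last weight of $B_L$, and
$s'$ for the first weight of $B_R$. We also use
$\Ent(x_1,\dots,x_k):=-\sum x_i\log x_i$ and $h(x):=\Ent(x,1-x)$.

\subsection{Recursion}

Let $T(x,y):=x\log\frac{2x}{x+y}+y\log\frac{2y}{x+y}$. This function is
convex and homogeneous of degree one. The definition of $R_B$ gives
\begin{equation}\label{eq:rec}
R_B=T(M_L,M_R)+R_{B_L}+R_{B_R}.
\end{equation}
Put $\alpha:=1/(2\ln2)\approx0.721348$ and $v:=|x-y|/(x+y)$. By Taylor
expansion,
\[
T(x,y)=\tau\,\frac{(x-y)^2}{x+y},\qquad
\tau=\alpha\sum_{j\ge1}\frac{v^{2j-2}}{j(2j-1)} .
\]
So $\tau$ increases with $v$, and $\alpha\le\tau\le\alpha/(1-v^2)$. We
will use
\begin{equation}\label{eq:tau}
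\tau\le0.74\ \text{ if }v\le\tfrac13,\qquad
\tau\le0.727\ \text{ if }v\le\tfrac15,\qquad
T(N,N+1)\le\frac{\alpha}{2N}.
\end{equation}
The first two bounds come from $T(1,2)\approx0.245112$ and
$T(2,3)\approx0.145247$.

\subsection{The balanced tree}

Let $\cB_1$ be a leaf. Let $\cB_N$ have left subtree
$\cB_{\lfloor N/2\rfloor}$ and right subtree $\cB_{\lceil N/2\rceil}$. For
$2^{k-1}\le N\le2^k$ its leaf depths sum to $S_N=N(k+1)-2^k$, so $S_N/N$
is nondecreasing in $N$. With $\xi_k:=2^k\ln2$, define
\begin{equation}\label{eq:psi}
\psi_N:=\sigma N-S_N+N\log N=N\log\frac N{\xi_k}-(N-\xi_k)\log e .
\end{equation}
Thus $N$ unit weights on $\cB_N$ have redundancy $\sigma N-\psi_N$. We
have $\psi_{2N}=2\psi_N$ and
$\psi_{2N+1}=\psi_N+\psi_{N+1}-T(N,N+1)$. Taylor's formula at $\xi_k$
gives
\begin{equation}\label{eq:psilow}
\psi_N\ge\frac{\alpha(N-\xi_k)^2}{N+|N-\xi_k|}\ge0 ,
\end{equation}
and it shows that $\psi_N\to0$ along $N=\lceil\xi_k\rceil$. The values we
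need are
\begin{equation}\label{eq:psival}
\begin{gathered}
\psi_1=\sigma,\qquad\psi_3\approx0.013101,\qquad
\psi_5\approx0.039997,\\
\psi_N>0.052\quad\text{for }7\le N\le18,\ N\ne11 .
\end{gathered}
\end{equation}

\subsection{Constants}

Define a sequence by $c_1:=1-\sigma$ and
\begin{equation}\label{eq:cN}
c_{2N}:=c_N,\qquad
c_{2N+1}:=T(N,N+1)+\max\{c_N-\psi_{N+1},\ c_{N+1}-\psi_N\}.
\end{equation}

\begin{lemma}\label{lem:c}
The sequence $c_N$ has the maximum
\[
c:=c_{2841}=1+\sigma+3\psi_3+3\psi_{89}-\psi_{2841}\approx1.126360 .
\]
\end{lemma}

The proof is in the appendix. Put $\delta_N:=c-c_N\ge0$. By
\eqref{eq:cN},
\begin{equation}\label{eq:delta}
\delta_{2N}=\delta_N,\qquad
\delta_{N+\nu}\le\delta_\nu+\psi_N-T(N,\nu)\quad\text{if }|N-\nu|\le1 .
\end{equation}
Numerically $\delta_1\approx0.212431$, $\delta_3\approx0.053390$,
$\delta_5\approx0.080286$ and $\delta_{13}\approx0.092790$. Finally, let
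\[
\beta:=0.85,\qquad K:=\tfrac{1+\sigma}2\approx0.543036,\qquad
C:=\tfrac53-\log3+\tfrac\sigma3\approx0.110395 .
\]
The \emph{slack} of a block is $\Delta_B:=\sigma M+c(a-b)-R_B$. By
\eqref{eq:rec},
\begin{equation}\label{eq:slack}
\Delta_B=\Delta_{B_L}+\Delta_{B_R}+c(s-s')-T(M_L,M_R).
\end{equation}

\section{Properties of Fano Splits}\label{sec:splits}

The first lemma makes the imbalance bound of \cite{Sz} an equivalence.

\begin{lemma}[Cut rule]\label{lem:cut}
A cut is the Fano cut if and only if $-s'\le u<s$. For this cut
$|u|\le s$, and $B_L$ has no more symbols than $B_R$.
\end{lemma}

\begin{proof}
Let $u_k$ be the value of $u$ for the cut after position $k$, with
$u_0=-M$ and $u_n=M$. Then $u_k-u_{k-1}=2p_k>0$. So the first minimizer of
$|u_k|$ is the unique $k$ with $u_{k-1}+u_k<0\le u_k+u_{k+1}$. This is the
stated condition. If $B_L$ had more symbols than $B_R$, the ordering would
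give $M_L-s\ge M_R$, contrary to $u<s$.
\end{proof}

\begin{lemma}\label{lem:bal}
If the Fano tree of $B$ is $\cB_n$, then
\[
\Delta_B\ge\psi_n\frac Mn+c(a-b)-0.181\,\frac{M(a-b)^2}{ab}.
\]
\end{lemma}

\begin{proof}
First, $\sum p_i\ell_i\le MS_n/n$ by induction on $n$. Indeed, the left
subtree has at least its proportional share of the mass, and its mean leaf
depth is at most that of the right subtree.

Second, we use the variance argument behind Hoeffding's lemma
\cite{Hoeffding}. Let $\phi(r):=\ln\frac1n\sum p_i^r$. Then $\phi''(r)$ is
the variance of a variable with values in $[\ln b,\ln a]$, so
$\phi''\le\frac14\ln^2(a/b)$. Hence
\[
\sum\frac{p_i}M\ln\frac{np_i}M=\phi'(1)-\phi(1)
=\int_0^1r\phi''(r)\,dr\le\frac18\ln^2\frac ab\le\frac{(a-b)^2}{8ab}.
\]
Combine the two bounds, using $\frac18\log e<0.181$.
\end{proof}

\begin{definition}
A block with $n\le3$ is \emph{flat} if $b\ge a/2$. A block with $n\ge4$ is
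\emph{flat} if $M(a-b)\le a^2$.
\end{definition}

\begin{lemma}[Flat blocks]\label{lem:flat}
A flat block has $b\ge a/2$, its Fano tree is $\cB_n$, and
\[
\Delta_B\ge\psi_n\frac Mn+\beta(a-b).
\]
For $n=3$ this holds with $c$ in place of $\beta$.
\end{lemma}

\begin{proof}
Scale so that $a=1$. For $n\le3$ the tree is $\cB_n$ by
Lemma~\ref{lem:cut}. The case $n=1$ is an equality. For $n=2$,
\eqref{eq:tau} gives $R_B\le\frac{0.74}3(1-b)\le(c-\beta)(1-b)$. For $n=3$
we need $R_B\le(\frac53-\log3)M$. The left side is convex on the triangle
$1\ge p_2\ge p_3\ge\frac12$. At the corners $(1,1,1)$, $(1,1,\frac12)$ and
$(1,\frac12,\frac12)$ we get equality, $0.1952<0.2043$ and $0<0.1634$.

Let $n\ge4$. From $(1+(n-1)b)(1-b)\le1$ we get $(n-2)(1-b)\le b$, so
$b\ge\frac23$. Cut any run of $k\ge2$ consecutive weights after
$j=\lfloor k/2\rfloor$ of them. The ordering gives $u\ge-s'$. Also
$u-s\le(j-1)(1-b)-b<0$, because $j-1<n-2$. So this is the Fano cut, and
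the tree is $\cB_n$. Now apply Lemma~\ref{lem:bal} with
$M(1-b)/b\le\frac32$ and $c-0.181\cdot\frac32>\beta$.
\end{proof}

The last lemma describes the top two levels of the tree. It is
essentially contained in \cite{Sz}.

\begin{lemma}\label{lem:two}
Let a source have $p_1=t\in[\frac14,\frac12)$ and $\ell_1\ge2$. Let $B'$
be $B_L$ without its first symbol, and let $x$ be the mass of $B'$. Put
$m:=1-t-x$ and $d:=\frac12-t$. Then
\begin{equation}\label{eq:two}
R=G(x)+R_{B'}+R_{B_R},\qquad G(x):=1+t+x-\Ent(t,x,m),
\end{equation}
and $|x-d|\le s/2$. If $B'$ has one symbol, then
$\frac23d\le x\le\min\{t,2d\}$. Otherwise $\frac45d\le x\le\frac43d$.
\end{lemma}

\begin{proof}
We have $M_L=\frac{1+u}2<\frac12+\frac{p_2}2\le2t+p_2$. By
Lemma~\ref{lem:cut}, $B_L$ is cut after its first symbol. Two uses of
\eqref{eq:rec} give \eqref{eq:two}. At the root $u=2(x-d)$, so
$|x-d|\le s/2$. Finally $s=x\le t$ if $B'$ has one symbol, and $s\le x/2$
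otherwise.
\end{proof}

\section{Main Results}\label{sec:main}

\subsection{Bound pieces}

Let $\gamma$ be the continuous function on $[1,\infty)$ that is affine
between consecutive integers and has the values
\[
\gamma(N):=\max\Bigl\{c_N,\ c-\frac\beta{N+1}\Bigr\}\le c .
\]
Here $\gamma(N)=c_N$ for $N=1,2,3,5$, and $\gamma(4)=c-0.17$. The pieces
of our bound, numbered as in \cite{Sz}, are
\begin{align*}
A_1(t)&:=\sigma+t\,\gamma(1/t),\\
A_2(t)&:=\tfrac32+\tfrac\sigma2-t-\Ent(t,\tfrac12-t),\\
A_3(t)&:=1+t-h(t)+(1-t)\bigl(\tfrac{4+\sigma}3-\log3\bigr),\\
A_4(t)&:=3-3t-\Ent(t,t,t,1-3t),\\
A_5(t)&:=1-h(t)+(1-t)K,\\
A_6(t)&:=\tfrac{4+t}3+\tfrac{2-t}3\,\sigma+\tfrac{1-2t}3\,c
        -\Ent\bigl(t,\tfrac{1-2t}3,\tfrac{2-t}3\bigr),\\
A_7(t)&:=2-t-h(t).
\end{align*}
Section~\ref{sec:mid} shows that $A_5-A_6$ changes sign once on
$(\frac13,\frac12)$, from positive to negative. We call this point $t^*$.
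Numerically $t^*\approx0.4172$.

\subsection{Main theorems}

\begin{theorem}\label{thm:aff}
Every source satisfies
\[
R\le\sigma+c\,(p_1-p_n).
\]
Moreover $\Rmax(t)\ge\sigma+0.45\,t$ for all $t\in(0,1)$, and
\[
\lim_{t\to0}\Rmax(t)=\sigma,\qquad
\limsup_{t\to0}\frac{\Rmax(t)-\sigma}t=c .
\]
\end{theorem}

\begin{theorem}\label{thm:main}
Every source satisfies $R<A(p_1)$, where
\[
A:=\begin{cases}
A_1&\text{on }(0,\frac14),\\
\max\{A_2,A_3,A_4\}&\text{on }[\frac14,\frac13],\\
\max\{A_5,A_6\}&\text{on }(\frac13,\frac12),\\
A_7&\text{on }[\frac12,1).
\end{cases}
\]
\end{theorem}

\begin{corollary}\label{cor:CK}
Every source satisfies $R<p_1+C$. If $p_1<\frac12$, then $R<K$. Neither
constant can be decreased.
\end{corollary}

\begin{theorem}\label{thm:exact}
We have $\Rmax=A$ on $[\frac14,t^*]$ and on $[\frac12,1)$. For
$t^*<t<\frac12$ we have $\Rmax(t)\ge A(t)-0.23\,(1-2t)$.
\end{theorem}

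The pieces $A_4=U_4$ and $A_7=U_7$ are those of \cite{Sz}. The other five
are strictly smaller than their counterparts. Indeed $A_1(t)\le t+C$ by
Section~\ref{ss:cons}, while $U_1(t)=t+C_0$. The pieces $A_2$, $A_3$,
$A_5$ are $U_2$, $U_3$, $U_5$ with $C_0$ replaced by $\sigma$. For
$t\ge\frac13$ we have $3(U_6-A_6)=(2-t)(C_0-\sigma)-(1-2t)(c-1)>0$.
Table~\ref{tab:cmp} gives some values.

\begin{table}[ht]
\caption{The previous bound $U$ and the bound $A$. A star marks $A=\Rmax$.}
\label{tab:cmp}
\centering
\begin{tabular}{@{}lllllllllll@{}}
\toprule
$p_1$&$0.05$&$0.10$&$0.20$&$0.25$&$0.28$&$0.31$&$1/3$&$0.36$&$0.40$&$0.45$\\
\midrule
$U$&$0.1801$&$0.2301$&$0.3301$&$0.3151$&$0.2903$&$0.2760$&$0.4584$&$0.4190$&$0.3681$&$0.4097$\\
$A$&$0.1404$&$0.1910$&$0.2953$&$0.2930^*$&$0.2682^*$&$0.2630^*$&$0.4150^*$&$0.4049^*$&$0.3549^*$&$0.3912$\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Outline of the proofs}

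The upper bound in Theorem~\ref{thm:aff} says that $\Delta_B\ge0$. This
does not pass through \eqref{eq:slack} by itself, because of the term $T$.
For flat blocks Lemma~\ref{lem:flat} proves it directly. For all other
blocks we prove a lower bound $Q$ on the slack that does pass through
\eqref{eq:slack} (Proposition~\ref{prop:key}). This gives the piece $A_1$.
The pieces $A_2,\dots,A_6$ follow by applying these bounds to the two
blocks in \eqref{eq:two}. All lower bounds are proved in
Section~\ref{sec:lower}.

\section{The Affine Bound}\label{sec:aff}

\subsection{Statement}

For $y>0$ and integers $\nu\ge1$ define
\[
w(y):=\begin{cases}
0.45&\text{if }y\le2,\\
0.45-(y-2)/6&\text{if }2\le y\le3,\\
\beta/y&\text{if }y\ge3,
\end{cases}
\qquad
V_\nu(y):=\delta_\nu\min\Bigl\{1,\frac y\nu\Bigr\}
+\beta\Bigl|\frac y\nu-1\Bigr| .
\]
The function $w$ is continuous and nonincreasing. On $[2,\infty)$ it is
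convex and satisfies $\beta/y\le w(y)\le1.1\beta/y$. The \emph{reserve} is
\begin{equation}\label{eq:Q}
Q(M,a,b):=\min\Bigl\{a\,w\Bigl(\frac Ma\Bigr),\ \
\min_{\nu\ge1}\Bigl[aV_\nu\Bigl(\frac Ma\Bigr)+\frac{2\beta b}\nu\Bigr]\Bigr\}.
\end{equation}
Only finitely many $\nu$ compete with the first term, since
$V_\nu(y)\ge\beta(1-y/\nu)$. The function $Q$ is nonnegative and
homogeneous of degree one. The first term suffices to pay for all later
splits. The term with index $\nu$ covers the nearly extremal blocks with
$M/a\approx\nu$, whose slack can be smaller.

\begin{proposition}\label{prop:key}
Every block that is not flat satisfies $\Delta_B\ge Q(M,a,b)$.
\end{proposition}

\subsection{Scalar inequalities}

Call $\nu$ \emph{relevant} if $\delta_\nu<w(\nu)$. Then
$\delta_\nu<0.45$, so $V_\nu$ decreases on $(0,\nu]$ and has Lipschitz
constant $\beta/\nu$.

\begin{lemma}\label{lem:Q}
\textup{(i)} Only relevant $\nu$ are needed in \eqref{eq:Q}.
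\textup{(ii)} If $a'\ge a$, then $Q(M,a',b)\le Q(M,a,b)+\beta(a'-a)$.
\textup{(iii)} $Q(x,x,b)=\min\{0.45x,\ \delta_1x+2\beta b\}$.
\end{lemma}

\begin{proof}
The derivative of $a\,w(M/a)$ in $a$ is $w(y)-yw'(y)$ with $y=M/a$. On the
three pieces of $w$ it equals $0.45$, $0.45+\frac13$ and $2\beta/y$, so it
is at most $\beta$. Next,
\[
aV_\nu(M/a)=\delta_\nu\min\{a,M/\nu\}+\beta|a-M/\nu| .
\]
Suppose $\delta_\nu\ge w(\nu)$. Then $V_\nu(y)\ge w(\nu)\ge w(y)$ for
$y\ge\nu$. For $a\ge M/\nu$ the displayed function has slope $\beta$ in
$a$, so it stays above $a\,w(M/a)$. This proves (i). For relevant $\nu$
its slope is everywhere at most $\beta$, which proves (ii). Part (iii)
holds because $V_\nu(1)>0.45$ for $\nu\ge2$.
\end{proof}

The next lemma handles a flat left child with $N$ symbols and mean weight
one.

\begin{lemma}\label{lem:left}
Let $N\ge1$ be an integer, and let $y\ge1$, $|y-N|\le1$ and $b\ge0$. Put
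$F(y):=T(N,y)+w(N+y)-\psi_N$.
\begin{enumerate}
\item[\textup{(i)}] If $N\ge2$, then
$F(y)\le\frac\beta{N+1}\max\{1,N+1-y\}$.
\item[\textup{(ii)}] $F(y)\le w(y)$.
\item[\textup{(iii)}] $\psi_N+Q(y,1,b)\ge T(N,y)+Q(N+y,1,b)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $F$ is convex. For $N\ge2$, \eqref{eq:tau} gives
$F(y)\le2\beta/(N+y)$.

(i) We have $F(N-1)\le\frac{2\beta}{N+1}$ and
$F(N)\le\frac\beta{2N}\le\frac\beta{N+2}$. By \eqref{eq:tau},
$F(N+1)\le\frac{1.577}{2N+1}-\psi_N$, so
\[
F(N+1)-\frac\beta{N+2}\le\frac{2.304-0.123N}{(2N+1)(N+2)}-\psi_N .
\]
The fraction is below $0.103$ for $N\ge2$, below $0.022$ for $N\ge5$, and
negative for $N\ge19$. With \eqref{eq:psival} and convexity this gives
\begin{equation}\label{eq:Fstrong}
F\le\frac\beta{N+2}\quad\text{on }[N,N+1]\qquad(N\ge2,\ N\ne3,11).
\end{equation}
For $N=3$ we have $F(4)<0.2122<\beta/4$. For $N=11$ we have
$F(12)<0.069<\beta/12$. Convexity now proves (i).

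(ii) If $y\le2$ and $N\le2$, then $w(y)=0.45$. At $y=1$ and $y=2$ we have
$F\le T(1,2)+\frac\beta3-\sigma<0.443$, which suffices. If $N\ge2$ and
$y\ge N$, use (i) and $w(y)\ge\beta/(N+1)$. If $N\ge3$ and $y\le N$, then
$w(y)\ge\beta/y\ge2\beta/(N+y)$.

(iii) If $Q(y,1,b)=w(y)$, use (ii). Otherwise the minimum is attained at a
relevant $\nu$ with $V_\nu(y)<w(y)$. Then $\nu>y-1$, since $y\ge\nu+1$
would give $V_\nu(y)\ge\beta/\nu\ge w(y)$. Choose $j\in\{N-1,N\}$ with
$j\ge1$ and $y\in[j,j+1]$. Then $\nu\ge j$.

\emph{Case $\nu\in\{j,j+1\}$.} Since $b/\nu\ge b/(N+\nu)$, it suffices to
show that
\[
D(y):=\psi_N+V_\nu(y)-T(N,y)-V_{N+\nu}(N+y)
\]
is nonnegative on $[j,j+1]$. It is concave there, and $D(\nu)\ge0$ by
\eqref{eq:delta}. There are four possibilities for the other endpoint. We
use \eqref{eq:delta} and \eqref{eq:tau} in each.
\begin{itemize}
\item If $\nu=N-1$, then
$D(N)\ge T(N-1,N)+\frac\beta{N-1}-\frac\beta{2N-1}>0$.
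\item If $\nu=N+1$, then
$D(N)\ge T(N,N+1)+\frac{\beta-\delta_\nu}{N+1}-\frac\beta{2N+1}
\ge\frac{\alpha+0.4-\beta}{2N+1}>0$.
\item If $\nu=N=j$, then $D(N+1)=\psi_N+\frac\beta{2N}-T(N,N+1)>0$.
\item If $\nu=N=j+1$, then
$D(N-1)=\psi_N+\frac{\beta-\delta_N}{2N}-T(N-1,N)$. This exceeds $0.08$
for $N=2$ and $0.0006$ for $N=3$. For $N\ge4$ relevance gives
$\delta_N<\beta/N$, so
\[
D(N-1)\ge\psi_N-\frac{2.55N-0.246N^2-0.85}{2N^2(2N-1)} .
\]
The fraction is negative for $N\ge11$. For $4\le N\le10$ it is below
$0.025$, while $\psi_N>0.026$.
\end{itemize}

\emph{Case $\nu\ge j+2$ and $N\ge2$.} It suffices to show
$V_\nu(y)\ge F(y)$. If $j=N-1$, then $V_\nu(y)\ge\beta(1-\frac y{N+1})$
and (i) applies. Let $j=N$, so that $V_\nu(y)\ge V_\nu(N+1)$. For
$\nu\ge N+3$ this is at least $\frac{2\beta}{N+3}\ge\frac\beta{N+1}$, and
(i) applies. For $\nu=N+2$ it equals
$\frac{\beta+(N+1)\delta_{N+2}}{N+2}$, and \eqref{eq:Fstrong} applies
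unless $N\in\{3,11\}$. For these two values
$\delta_{N+2}>\beta/(N+1)^2$. Then $V_\nu(N+1)>\frac\beta{N+1}$, and (i)
applies again.

\emph{Case $\nu\ge3$ and $N=1$.} For $\nu\ge4$ we would have
$V_\nu(y)\ge V_\nu(2)>0.45$, which was excluded. So $\nu=3$. Comparing
endpoints shows $V_3\ge V_2$ on $[1,2]$. The first case, for the index
$2$, then gives $\psi_1+V_3(y)\ge T(1,y)+V_3(1+y)$. The term $2\beta b/3$
is the same on both sides of (iii).
\end{proof}

The last scalar lemma handles a left child that is not flat.

\begin{lemma}\label{lem:right}
Let $0<b\le s$, $y\ge1+s$, $s\le\max\{\frac12,1-\frac1y\}$ and $|u|\le s$.
Put $M:=2y-u$. Then $Q(y,1,s)\ge T(y,y-u)+Q(M,1,b)$.
\end{lemma}

\begin{proof}
Write $T:=T(y,y-u)$. Since $M\ge2+|u|$, \eqref{eq:tau} gives
$T\le0.74u^2/M$.

We first show $w(y)\ge T+w(M)$. If $y\le2$, then $|u|\le\frac12$, so
$T\le0.148|u|$ and $w(M)\le0.45-|u|/6$. If $y\ge2$, then $M\ge3$ and
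\[
w(y)-w(M)\ge\frac{\beta(y-u)}{yM}\ge\frac{\beta(1-1/y)}M
\ge\frac{\beta s}M\ge T .
\]

So we may assume that $Q(y,1,s)=V_\nu(y)+2\beta s/\nu<w(y)$ for a relevant
$\nu$. Since $\delta_{2\nu}=\delta_\nu$,
\[
V_{2\nu}(M)=V_\nu(M/2)\le V_\nu(y)+\frac{\beta s}{2\nu}<w(y).
\]
It follows that $M/(2\nu)>1-w(y)/\beta\ge0.9s$. For $y\le2$ the last step
is $\frac8{17}\ge0.45$. For $y\ge2$ it follows from
$1-1.1/y\ge0.9(1-1/y)$. Therefore $T\le0.74s^2/M\le\beta s/(2\nu)$, and
\[
T+V_{2\nu}(M)+\frac{2\beta b}{2\nu}\le V_\nu(y)+\frac{2\beta s}\nu .
\qedhere
\]
\end{proof}

\subsection{The induction}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Let $B$ be a block that is not flat, and assume the proposition for
shorter blocks. With Lemma~\ref{lem:flat}, both children have nonnegative
slack. Let $B_L$ have $N$ symbols, and let $B_R$ have $N'\ge N$ symbols.

\medskip\noindent\emph{Case 1: $B_L$ is not flat.}
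Scale so that $a=1$, and put $y:=M_L$. Then $y\ge1+s$, and either
$s<\frac12$ or $y(1-s)>1$. By \eqref{eq:slack},
$\Delta_B\ge Q(y,1,s)-T(M_L,M_R)$. Lemma~\ref{lem:right} completes this
case.

\medskip
From now on $B_L$ is flat. Scale so that $M_L=N$, and put $y:=M_R$. Then
$s'\le s\le1\le a$ and $|y-N|\le1$. In particular $y\ge1$ if $N\ge2$. By
\eqref{eq:slack} and Lemma~\ref{lem:flat},
\begin{equation}\label{eq:Z}
\Delta_B\ge\beta(a-1)+\psi_N+Z-T(N,y),\qquad
Z:=\beta(1-s')+\Delta_{B_R}.
\end{equation}
By Lemma~\ref{lem:Q}(ii) it suffices to show
$\psi_N+Z-T(N,y)\ge Q(N+y,1,b)$. For $y\ge1$ this holds whenever
$Z\ge F(y)$.

\medskip\noindent\emph{Case 2: $B_R$ is not flat and $y\ge1$.}
The induction hypothesis and Lemma~\ref{lem:Q}(ii) give $Z\ge Q(y,1,b)$.
Apply Lemma~\ref{lem:left}(iii).

\medskip\noindent\emph{Case 3: $B_R$ is flat and $N\ge2$.}
Here $Z\ge\beta(1-b)+\psi_{N'}y/N'$. If $N'\ge N+2$, then
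$(N+1)b\le y-s'\le N$ by Lemma~\ref{lem:cut}. If $N=2$, $N'=3$ and
$y\le2$, then $3b\le y\le2$. In both situations $(N+1)b\le\min\{y,N\}$, so
$Z\ge F(y)$ by Lemma~\ref{lem:left}(i). If $N=N'=2$, then $y\le2$ and
$Z\ge\beta(1-\frac y2)+\sigma y$. This exceeds $F(y)$ at $y=1$, where
$0.511>0.357$, and at $y=2$, where $0.172>0.041$. So it exceeds $F$ on
$[1,2]$.

There remains the situation where $N'\in\{N,N+1\}$, and $N\ge3$ or $u<0$.
The tree of $B$ is then $\cB_n$. Rescale so that $a=1$. Then
$s\ge\frac12$, because $B_L$ is flat. We have $M\ge2(1+2s)-|u|$ if
$N\ge3$, and $M\ge2(1+s)+|u|$ if $u<0$. In both cases
\[
M\ge\max\{3,\ 2+3|u|\}.
\]
So it suffices to prove $M\Delta_B\ge\beta$. Put $\theta:=M(1-b)$. Since
$B$ is not flat, $\theta>1$.

By \eqref{eq:slack}, Lemma~\ref{lem:flat} and \eqref{eq:tau},
$M\Delta_B\ge\beta(\theta-u^2)$. This settles $\theta\ge1+u^2$. Otherwise
$\theta<2$, and
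\[
1-b<\frac{1+u^2}{\max\{3,2+3|u|\}}\le\frac25,\qquad 1-b\le\frac\theta3 .
\]
Lemma~\ref{lem:bal} gives
\[
M\Delta_B\ge c\,\theta-\frac{0.181\,\theta^2}{\max\{1-\theta/3,\ 3/5\}} .
\]
The right side is concave on $[1,\frac65]$ and on $[\frac65,2]$. At $1$,
$\frac65$ and $2$ it exceeds $0.854$, $0.917$ and $1.04$. So it exceeds
$\beta$.

\medskip\noindent\emph{Case 4: $N=1$, and Case 2 does not apply.}
Now $a=1$, $y\le2$, and
\[
\Delta_B=\sigma+c(1-s')+\Delta_{B_R}-T(1,y).
\]
The function $f(y):=\sigma+c(1-y)-T(1,y)$ is concave, with
\[
f(0)=\delta_1,\qquad f(0.1)>0.483,\qquad f(\tfrac12)>0.526,\qquad
f(1)=\sigma .
\]

(a) Let $y\le\frac12$. Since $s'\le y$, we have $\Delta_B\ge f(y)$. On
$[0.1,\frac12]$ this is at least $0.45$. On $[0,0.1]$ it is at least
$\delta_1+3\beta y\ge V_1(1+y)+2\beta b$. Both are terms of
\eqref{eq:Q}.

(b) Let $\frac12<y<1$, and let $B_R$ not be flat. By the induction
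hypothesis and Lemma~\ref{lem:Q}(ii), $\Delta_B\ge f(y)+Q(y,y,b)$. Also
$f(y)\ge1-y$ by concavity. So Lemma~\ref{lem:Q}(iii) gives
\[
\Delta_B\ge\min\{0.45,\ 1-y+\delta_1y+2\beta b\}.
\]
This suffices, because
$V_2(1+y)=\delta_1y+\frac{\delta_1+\beta}2(1-y)\le\delta_1y+1-y$.

(c) Let $y>\frac12$, and let $B_R$ be flat. Then $N'\ge2$, since $B$ is
not flat. If $y\le1$, then $b\le y/2$ and
$\Delta_B\ge\sigma+\beta(1-\frac y2)-T(1,y)$. This concave function
exceeds $0.51$ at $\frac12$ and at $1$, which suffices.

Finally let $1\le y\le2$. Lemma~\ref{lem:cut} gives
$(N'-1)b\le y-s'\le1$. If $N'=2$, then $b<\frac12$ because $B$ is not
flat. By Lemma~\ref{lem:flat}, $c(1-s')+\Delta_{B_R}$ is at least
$\sigma+\frac\beta2$ for $N'=2$, at least $\frac c2$ for $N'=3$, and at
least $\frac23\beta$ for $N'\ge4$. Each of these exceeds $0.45$, which is
at least $F(y)$ by Lemma~\ref{lem:left}(ii). So $\Delta_B\ge w(1+y)$.
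\end{proof}

\subsection{Consequences}\label{ss:cons}

By Lemma~\ref{lem:flat} and Proposition~\ref{prop:key}, every block has
$\Delta_B\ge0$. This is the upper bound in Theorem~\ref{thm:aff}. The
reserve gives more.

\begin{proposition}\label{prop:gamma}
If $a\le x\le M$, then $R_B<\sigma M+x\,\gamma(M/x)$. In particular
$R<A_1(p_1)$ for every source.
\end{proposition}

\begin{proof}
A flat block has $R_B\le\sigma M+(c-\beta)x$, and
$\gamma\ge c-\frac\beta2$. For any other block,
Proposition~\ref{prop:key} and Lemma~\ref{lem:Q}(ii) give
$R_B<\sigma M+x(c-Q(y,1,0))$ with $y=M/x$. It remains to show
$Q(y,1,0)\ge c-\gamma(y)$. At an integer $N$ we have
$c-\gamma(N)=\min\{\delta_N,\frac\beta{N+1}\}$. So
$w\ge\frac\beta{N+1}\ge c-\gamma$ on $[N,N+1]$. Also $V_N(N)=\delta_N$,
and $V_\nu(N)\ge\frac\beta{N+1}$ for $\nu\ne N$. Hence
$V_\nu\ge c-\gamma$ at all integers, and both sides are affine in between.
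\end{proof}

The function $A_1$ is affine between consecutive points $1/N$, so we can
bound it at these points. We have $A_1(1)=1$ and $A_1(\frac12)=K$, and
$A_1(1/N)\le\sigma+c/3<K$ for $N\ge3$. This gives $R<K$ for
$p_1\le\frac12$. It also recovers the bound $R<1$ of \cite{KLMM}.

Next, $A_1(1/N)-1/N=\sigma+(\gamma(N)-1)/N$. The last term is negative for
$N=1,2,4$. It is below $0.01$ for $N=5$, and at most $(c-1)/6<0.022$ for
$N\ge6$. For $N=3$ it equals $C-\sigma>0.024$. So $A_1(t)\le t+C$, and
both upper bounds in Corollary~\ref{cor:CK} hold.

For $p_1\ge\frac12$ we argue as in \cite{Sz}. Here $\ell_1=1$, so
$R<1-h(p_1)+(1-p_1)=A_7(p_1)$. Since $A_7$ is convex and
$A_7(\frac12)=\frac12<K$, every block satisfies
\begin{equation}\label{eq:large}
R_B<M\max\{K,A_7(q)\}\qquad\text{if }a\le qM\text{ and }\tfrac12\le q\le1 .
\end{equation}

\section{The Range $\frac14\le p_1\le\frac13$}\label{sec:quarter}

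In this section and the next we use the notation of Lemma~\ref{lem:two},
and we put
\[
z:=\frac x{1-t},\qquad \Lambda(v):=1+t-h(t)+(1-t)v .
\]
Then $G(x)=\Lambda(z-h(z))$.

\subsection{The two types of left child}

Suppose that $B'$ is a single symbol. Then $z\le\frac12$, because
$x\le\min\{t,1-2t\}$. The weights of $B_R$ are at most $x$, so
Proposition~\ref{prop:gamma} gives
\begin{equation}\label{eq:Phi}
R<\Lambda(\Phi(z)),\qquad
\Phi(z):=z+\sigma(1-z)+z\,\gamma\Bigl(\frac{1-z}z\Bigr)-h(z).
\end{equation}
The function $\Phi$ is convex between consecutive points $1/N$. Its values
at $\frac12,\frac13,\frac14,\frac15,\frac16$ are approximately
\begin{equation}\label{eq:Phival}
0,\qquad-0.2229,\qquad-0.2285,\qquad-0.2618,\qquad-0.2373 .
\end{equation}
Note that $\Lambda(\Phi(\frac13))=A_3(t)$.

\begin{lemma}\label{lem:many}
Let $\frac14\le t<\frac12$, and let $B'$ have at least two symbols. Then
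\[
R<\Gamma(x)-1.4\,|x-d|,\qquad\Gamma(x):=G(x)+x+\sigma(1-t-x).
\]
\end{lemma}

\begin{proof}
We have $R_{B_R}<\sigma m+cs$ and $s\ge2|x-d|$. So it suffices to show
that
\[
R_{B'}+cs=\sigma x+cp_2-\Delta_{B'}\le x-0.7s .
\]
We use $p_2\le x-s$ and $x\ge2s$. If $B'$ is flat, then
$\Delta_{B'}\ge\beta(p_2-s)$, and the left side is at most
\[
(\sigma+c-\beta)x+(2\beta-c)s\le0.363x+0.574s\le x-0.7s .
\]
Otherwise $\Delta_{B'}\ge Q(x,x,s)-\beta(x-p_2)$. Since
$\sigma+c=1+\delta_1$, Lemma~\ref{lem:Q}(iii) bounds the left side by
\[
x-(c-\beta)s-\min\{(0.45-\delta_1)x,\ 2\beta s\}\le x-0.75s .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main} on $[\frac14,\frac13]$}

If $\ell_1=1$, Lemma~\ref{lem:cut} gives $2t+p_2\ge1$, so $t=p_2=\frac13$.
Then $R<1-h(\frac13)+\frac23A_7(\frac12)=A_4(\frac13)$. From now on let
$\ell_1\ge2$.

\medskip\noindent\emph{Case: $B'$ has at least two symbols.}
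We have $\Gamma(d)=A_2(t)$ and $\Gamma'(x)=2-\sigma+\log(x/m)$, with
$\frac16\le d\le\frac14$. On $[\frac45d,d]$ we have $x/m\ge\frac14$, so
$\Gamma'>-1.4$. On $[d,\frac43d]$ we have $x<m$, so $\Gamma'$ is concave
and increasing. Its mean over $[d,x]$ is therefore at most
$\Gamma'(\frac76d)\le2-\sigma+\log\frac7{11}<1.4$. In both cases
$\Gamma(x)-1.4|x-d|\le\Gamma(d)$. Lemma~\ref{lem:many} gives $R<A_2(t)$.

\medskip\noindent\emph{Case: $B'$ is a single symbol.}
From $x\ge\frac23d$ we get $z\ge\frac16$. If $z\le\frac13$, then
\eqref{eq:Phi} and \eqref{eq:Phival} give $R<A_3(t)$. Otherwise
$\frac{1-t}3\le x\le t$, and \eqref{eq:large} applies to $B_R$ with
$q=x/m$. So $R$ is less than the larger of
\begin{align*}
G(x)+mK&=\Lambda\bigl(z+K(1-z)-h(z)\bigr),\\
G(x)+mA_7(x/m)&=1+t+2m-\Ent(t,x,x,m-x).
\end{align*}
Both are convex in $x$. In the first, the argument of $\Lambda$ equals
$\Phi(\frac13)$ at $z=\frac13$, and it is below $-0.228$ at $z=\frac12$.
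So the first is at most $A_3(t)$. The second is smaller than the first at
$x=\frac{1-t}3$, and it equals $A_4(t)$ at $x=t$. \qed

\section{The Range $\frac13<p_1<\frac12$}\label{sec:mid}

\subsection{The crossing $t^*$}

Put
\[
\zeta:=\frac{1-2t}{1-t}\in(0,\tfrac12),\qquad
\bar\Phi(z):=(1+c)z+\sigma(1-z)-h(z).
\]
Then $A_5(t)=\Lambda(K-1+\zeta)$ and $A_6(t)=\Lambda(\bar\Phi(\zeta/3))$.
The function $\bar\Phi$ is convex. It decreases on $(0,\frac16]$, because
$1+c-\sigma<\log5$. So $K-1+\zeta-\bar\Phi(\zeta/3)$ increases with
$\zeta$. It is negative at $\zeta=0$ and positive at $\zeta=\frac12$. This
proves the claim that defines $t^*$. We will also use
\begin{equation}\label{eq:barval}
\bar\Phi(\tfrac1{12})\approx-0.1577,\qquad
\bar\Phi(\tfrac14)\approx-0.2151,\qquad
\bar\Phi(\tfrac13)\approx-0.1521 .
\end{equation}

\subsection{Proof of Theorem~\ref{thm:main} on $(\frac13,\frac12)$}

If $\ell_1=1$, apply \eqref{eq:large} to $B_R$ with $q=1-\zeta$. This
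gives
\begin{equation}\label{eq:one}
R<\max\bigl\{A_5(t),\ \Lambda(2\zeta-h(\zeta))\bigr\}.
\end{equation}
If $\ell_1\ge2$, Lemma~\ref{lem:two} gives $\zeta/3\le z\le\zeta$. By
\eqref{eq:Phi} or Lemma~\ref{lem:many}, and since $\gamma\le c$ and $1<c$,
\begin{equation}\label{eq:more}
R<\Lambda(\bar\Phi(z)).
\end{equation}

\medskip\noindent\emph{Case $\zeta\le\frac14$.}
By \eqref{eq:barval},
$\bar\Phi(\zeta/3)\ge\bar\Phi(\frac1{12})>\bar\Phi(\frac14)$. By
convexity, $\bar\Phi\le\bar\Phi(\zeta/3)$ on $[\zeta/3,\frac14]$. Since
$2\zeta-h(\zeta)\le\bar\Phi(\zeta)$, both \eqref{eq:one} and
\eqref{eq:more} give $R<\max\{A_5(t),A_6(t)\}$.

\medskip\noindent\emph{Case $\zeta\ge\frac14$.}
Here $A_7(1-\zeta)\le\max\{A_7(\frac12),A_7(\frac34)\}<K$. So $\ell_1=1$
gives $R<A_5(t)$. Let $\ell_1\ge2$. By \eqref{eq:barval} and convexity,
$\bar\Phi(z)\le K-1+z$ on $[\frac14,\frac13]$. For $z$ in this interval,
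\eqref{eq:more} and $z\le\zeta$ give $R<A_5(t)$. For $z\le\frac14$ we have
\[
\bar\Phi(z)\le\max\{\bar\Phi(\zeta/3),\bar\Phi(\tfrac14)\}
\le\max\{\bar\Phi(\zeta/3),K-1+\zeta\},
\]
which suffices. If $z>\frac13$, then $B'$ is a single symbol, because
otherwise $z\le\frac23\zeta<\frac13$. By \eqref{eq:Phival} and convexity,
$\Phi(z)\le K-1+z$ on $[\frac13,\frac12]$. So \eqref{eq:Phi} gives
$R<A_5(t)$. This completes the proof of Theorem~\ref{thm:main}. \qed

\section{Lower Bounds and Discussion}\label{sec:lower}

\subsection{Sources with large redundancy}

\begin{lemma}[Padding]\label{lem:pad}
For every block $B$ there are blocks of mass $2M$, with the same first
weight, whose redundancy tends to $R_B+\sigma M$. In particular
\begin{equation}\label{eq:half}
\Rmax(t/2)\ge\tfrac12\bigl(\sigma+\Rmax(t)\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Append $N=\lceil\xi_k\rceil$ weights equal to $M/N$, with $k$ so large
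that $M/N\le b$. The cut after $B$ has $u=0$, so it is the Fano cut. The
appended block has the tree $\cB_N$ by Lemma~\ref{lem:flat}. Its
redundancy is $M(\sigma-\psi_N/N)$, which tends to $\sigma M$.
\end{proof}

Padding $(x-\varepsilon,\varepsilon)$ gives blocks $P_x$ of mass $2x$,
whose first weight tends to $x$ from below and whose redundancy tends to
$2xK$. In the following list $\varepsilon\downarrow0$. Each cut is checked
by Lemma~\ref{lem:cut}, and each limit follows from \eqref{eq:rec}.
\begin{itemize}
\item For $\frac14\le t<\frac12$, pad
$(t,\frac12-t-\varepsilon,\varepsilon)$. Then $R\to A_2(t)$.
\item For $\frac14\le t\le\frac13$ and $x=\frac{1-t}3$, take $(t,x)$
followed by $P_x$. The cut after $x$ has $u=t-x\in[0,x)$, and
$R\to G(x)+2xK=A_3(t)$.
\item For $\frac14\le t<\frac13$, take
$(t,t,t,1-3t-\varepsilon,\varepsilon)$, as in \cite{Sz}. The cut after two
symbols has $u=4t-1\in[0,t)$, and $R\to A_4(t)$. For $t=\frac13$, the
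source $(t,t,t-\varepsilon,\varepsilon)$ has $R\to A_4(t)$.
\item For $\frac13<t<\frac12$ and $x=\frac{1-t}2$, take $t$ followed by
$P_x$. Since $t>x$, the cut after $t$ has $u=t-2x\ge-(x-\varepsilon)$.
Then $R\to A_5(t)$.
\item For $t\ge\frac12$, take $(t,1-t-\varepsilon,\varepsilon)$, as in
\cite{Sz}. Then $R\to A_7(t)$.
\end{itemize}
These sources prove the equalities in Theorem~\ref{thm:exact}. They also
complete the proof of Corollary~\ref{cor:CK}, because $A_5(t)-t\to C$ as
$t\downarrow\frac13$, and $A_2(t)\to K$ as $t\uparrow\frac12$.

For $t\ge\frac12$ we have
\[
\Rmax(t)-0.45t=2-\bigl(1.45t+h(t)\bigr)\ge2-\log(1+2^{1.45})>\sigma .
\]
By \eqref{eq:half}, the bound $\Rmax(t)\ge\sigma+0.45t$ extends to all
$t\in(0,1)$. With the upper bound, this gives $\Rmax(t)\to\sigma$ as
$t\to0$.

Now let $t^*<t<\frac12$, $x=\frac{1-2t}3$ and $m=1-t-x$. Take $(t,x)$
followed by any block of mass $m$ with first weight $x$. The cut after $x$
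has $u=-x$, so it is the Fano cut. Hence
\begin{equation}\label{eq:self}
\Rmax(t)\ge G(x)+m\,\Rmax(x/m)\ge A_6(t)-(c-0.45)x .
\end{equation}
This proves the rest of Theorem~\ref{thm:exact}.

\subsection{Optimality of the slope}

Call $N$ \emph{attainable} if some sequence of blocks has $a\to1$,
$M\to N$ and $R_B\to\sigma N+c_N$. The blocks $(1,\varepsilon)$ show that
$1$ is attainable. If $N$ is attainable, then so is $2N$, by
Lemma~\ref{lem:pad}.

Let $N\ge2$ be attainable. Put $N-1$ copies of
$a':=\max\{a,\frac{M-a}{N-1}\}$ in front of each block of the sequence.
Then $a'\to1$, and eventually $-a\le(N-1)a'-M<0$. So the Fano cut
separates the new weights from the old ones. The redundancy tends to
\[
\sigma(2N-1)+T(N-1,N)+c_N-\psi_{N-1}.
\]
Thus $2N-1$ is attainable whenever the maximum that defines $c_{2N-1}$ in
\eqref{eq:cN} is its second term. By Table~\ref{tab:c}, this holds at
every odd term after the first in the chain
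\begin{equation}\label{eq:chain}
1,\ 2,\ 3,\ 6,\ 12,\ 23,\ 45,\ 89,\ 178,\ 356,\ 711,\ 1421,\ 2841 .
\end{equation}
So every $N=2841\cdot2^j$ is attainable. After normalization we obtain
sources with $p_1\to1/N$ and $R\to\sigma+c/N$. Letting $j\to\infty$
completes the proof of Theorem~\ref{thm:aff}. \qed

\subsection{Discontinuities and comparison with Gallager's bound}

Theorem~\ref{thm:exact}, Corollary~\ref{cor:CK} and \eqref{eq:half} give
\begin{align*}
\Rmax(\tfrac12)&=\tfrac12,&
\lim_{t\uparrow1/2}\Rmax(t)&=\tfrac12+\tfrac\sigma2,\\
\Rmax(\tfrac13)&=2-\log3,&
\lim_{t\downarrow1/3}\Rmax(t)&=2-\log3+\tfrac\sigma3,\\
\Rmax(\tfrac14)&=\tfrac14+\tfrac\sigma2,&
\liminf_{t\uparrow1/4}\Rmax(t)&\ge\tfrac14+\tfrac{3\sigma}4 .
\end{align*}
The value at $\frac13$ is the one conjectured in \cite{Sz}. The
conjectures made there on continuity and on the left limit at $\frac12$
are false.

Since $C>\sigma$, Gallager's bound \eqref{eq:gallager} fails for Fano
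codes when $p_1$ is slightly above $\frac13$. Since $c>1$, it also fails
for arbitrarily small $p_1$. By Theorem~\ref{thm:aff}, it never fails by
more than $0.127\,p_1$.

\subsection{Open questions}

\begin{enumerate}
\item[(a)] What is $\Rmax$ on $(0,\frac14)$? By \eqref{eq:half}, the
quotient $(\Rmax(t)-\sigma)/t$ does not decrease when $t$ is halved. So it
converges along every sequence $2^{-k}t$. The limit lies in $[0.45,c]$,
and its supremum over $t$ is $c$.
\item[(b)] What is $\Rmax$ on $(t^*,\frac12)$? The first inequality in
\eqref{eq:self} suggests that an answer requires an answer to (a).
\end{enumerate}

\appendix[Proof of Lemma~\ref{lem:c}]

The \emph{parents} of $N\ge2$ are $\lfloor N/2\rfloor$ and
$\lceil N/2\rceil$. Call $N$ \emph{central at level $k$} if
$|N-\xi_k|<\frac52$. The parents of such an $N$ are central at level
$k-1$. Table~\ref{tab:c} lists $c_N$ for $N\le13$ and for all central $N$
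of level at most $13$. Each entry follows from earlier entries by
\eqref{eq:cN} and \eqref{eq:psi}. For example,
\[
c_{2841}=T(1420,1421)+c_{1421}-\psi_{1420}
\approx0.000254+1.126202-0.000096 .
\]
The largest entry is $c_{2841}$. It remains to treat the $N$ outside the
table.

\begin{table}[ht]
\caption{Values of $c_N$, with an error of at most $10^{-6}$.}
\label{tab:c}
\centering
\begin{tabular}{@{}clccccc@{}}
\toprule
level&$N$&\multicolumn{5}{c}{$c_N$}\\
\midrule
&$1$--$4$&$0.913929$&$0.913929$&$1.072970$&$0.913929$&\\
&$5$--$8$&$1.046074$&$1.072970$&$1.004230$&$0.913929$&\\
$4$&$9$--$13$&$0.954247$&$1.046074$&$1.098640$&$1.072970$&$1.033570$\\
$5$&$20$--$24$&$1.046074$&$1.079905$&$1.098640$&$1.103810$&$1.072970$\\
$6$&$42$--$46$&$1.079905$&$1.095617$&$1.098640$&$1.118777$&$1.103810$\\
$7$&$87$--$91$&$1.101778$&$1.098640$&$1.124752$&$1.118777$&$1.105138$\\
$8$&$175$--$179$&$1.101641$&$1.098640$&$1.124568$&$1.124752$&$1.122183$\\
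$9$&$353$--$357$&$1.118092$&$1.124568$&$1.125976$&$1.124752$&$1.122955$\\
$10$&$708$--$712$&$1.124568$&$1.125561$&$1.125976$&$1.125742$&$1.124752$\\
$11$&$1418$--$1422$&$1.125561$&$1.126021$&$1.125976$&$1.126202$&$1.125742$\\
$12$&$2837$--$2841$&$1.125653$&$1.126021$&$1.126180$&$1.125976$&$1.126360$\\
$13$&$5676$--$5680$&$1.126021$&$1.126144$&$1.126180$&$1.126115$&$1.125976$\\
\bottomrule
\end{tabular}
\end{table}

\emph{Central $N$ of level above $13$.} By \eqref{eq:cN} and
\eqref{eq:tau}, $c_N+\alpha/(N-1)$ is at most the same quantity for one of
the parents of $N$. At level $13$ this quantity is below
$1.126181+0.000128<c_{2841}$. So $c_N<c_{2841}$.

\emph{Noncentral $N\ge14$.} We show that $c_N$ is at most the value at a
parent, which completes an induction on $N$. This is clear for even $N$.
Let $N=2m+1$. Since $T(m,m+1)\le\alpha/(2m)$, it suffices to show that
$\psi_m$ and $\psi_{m+1}$ are at least $\alpha/(2m)$. For $7\le m\le13$ we
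have $N\ne21,23$, so neither parent is $11$. Then \eqref{eq:psival} gives
the claim, because $\alpha/14<0.052$. For $m\ge14$, both parents are at
distance at least $\frac34$ from every $\xi_k$. By \eqref{eq:psilow}, both
values are at least
\[
\frac{9\alpha}{16(m+\frac74)}\ge\frac\alpha{2m}.
\]

Finally, follow the chain \eqref{eq:chain}. The sum $c_N+\psi_N$ starts at
$1$. It grows by $\psi_N$ at a step $N\to2N$, and it is unchanged at a
step $N\to2N-1$. The doublings occur at $1$, $3$, $6$, $89$ and $178$.
This gives the stated formula for $c$. \qed

\end{document}
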